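\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\outd}{out}
\DeclareMathOperator{\ind}{in}

\title{A short proof of Armstrong's conjecture on the Tesler poset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
O'Neill proved that the poset of Tesler matrices with a given binary hook sum vector has characteristic polynomial a power of $(q-1)$, which settled a conjecture of Armstrong. We give a short, self-contained proof. We write each matrix as a sum of paths and verify the recursion for the M\"obius function by inserting or deleting one vertex in one path. The argument also shows that the M\"obius function is a signed product of multinomial coefficients.
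\end{abstract}

\maketitle

\section{Introduction}

Tesler matrices index the terms in Haglund's formula \cite{Hag} for the Hilbert series of diagonal harmonics, and they are the lattice points of a flow polytope \cite{MMR}. In 2014 Armstrong put a partial order on them. It was studied by O'Neill \cite{ON}, and it has since been interpreted in terms of juggling sequences \cite{BHHMS} and Kostant pictures \cite{BBM}. This note concerns its characteristic polynomial.

Let $P$ be a finite ranked poset with least element $\hat0$, rank function $\rho$ and largest rank $\rho(P)$. As in \cite[Ch.~3]{Sta}, the values $\mu(\hat0,A)$ of the \textbf{M\"obius function} are determined by
\begin{equation}\label{eq:mobius}
\mu(\hat0,\hat0)=1,\qquad \sum_{B\preceq A}\mu(\hat0,B)=0\quad\text{for }A\neq\hat0,
\end{equation}
and the \textbf{characteristic polynomial} is
\[
\chi(P;q)=\sum_{A\in P}\mu(\hat0,A)\,q^{\rho(P)-\rho(A)}.
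\]

For an upper-triangular $n\times n$ matrix $A=(a_{ij})$ of non-negative integers, the $k$th \textbf{hook sum} is $\sum_{j\ge k}a_{kj}-\sum_{i<k}a_{ik}$. The matrices with hook sums $\alpha=(\alpha_1,\dots,\alpha_n)$ form the set $\mathcal T(\alpha)$ of \textbf{generalized Tesler matrices}, and those with $\alpha=1^n=(1,\dots,1)$ are the \textbf{Tesler matrices}. We write $P(\alpha)$ for $\mathcal T(\alpha)$ with Armstrong's order, which is recalled in Definition~\ref{def:order}.

\begin{ex}\label{ex:first}
All three hook sums of the following matrix equal $1$:
\[
\begin{pmatrix}0&1&0\\&1&1\\&&2\end{pmatrix}.
\]
\end{ex}

\begin{conj}[Armstrong, see \cite{ON}]\label{conj:armstrong}
For all $n\ge1$ we have $\chi(P(1^n);q)=(q-1)^{\binom n2}$.
\end{conj}

O'Neill obtained this as the case $\alpha=1^n$ of a more general statement.

\begin{thm}[O'Neill \cite{ON}]\label{thm:main}
If $\alpha=(\alpha_1,\dots,\alpha_n)\in\{0,1\}^n$ and $w(\alpha)=\sum_{i=1}^n(n-i)\alpha_i$, then
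\[
\chi(P(\alpha);q)=(q-1)^{w(\alpha)}.
\]
\end{thm}

In \cite{ON} the entries of $\alpha$ are numbered $n-1,\dots,0$, so the same exponent appears there as $\sum_i i\alpha_i$.

The only earlier proof that we know is O'Neill's. It changes the entries of $\alpha$ from $0$ to $1$ one at a time, and at each step applies the quotient method of Hallam and Sagan \cite{HS}. Our proof works directly from \eqref{eq:mobius}. It rests on one observation: in the first row of a matrix that has a nonzero entry off the diagonal, that entry is a $1$ and the rest of the row is zero. The position of this entry defines a sign-reversing involution (Lemma~\ref{lem:cancel}), and the binomial theorem does the rest.

\medskip
\noindent\textbf{Outline:}
Section~\ref{sec:background} translates matrices into flows and compares our argument with earlier work. Section~\ref{sec:poset} defines the poset and records two elementary facts about it. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:mobius}, which is not needed for the proof, gives a product formula for the M\"obius function.

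\section{Background}\label{sec:background}

\subsection{Integral Flow Representation}
Following \cite{MMR}, we identify $A$ with a multiset of arcs on the vertices $1,\dots,n+1$. It has $a_{ij}$ arcs $i\to j$ for $i<j\le n$, and $a_{ii}$ arcs $i\to n+1$. Arcs always point from a smaller vertex to a larger one, and adding matrices corresponds to adding multisets. If $\outd(v)$ and $\ind(v)$ count the arcs leaving and entering $v$, then $A\in\mathcal T(\alpha)$ exactly when
\begin{equation}\label{eq:flow}
\outd(v)=\ind(v)+\alpha_v\qquad(1\le v\le n).
\end{equation}

\subsection{Relation to the Method of Hallam and Sagan}
O'Neill takes the product of a Tesler poset with a Boolean lattice, and identifies pairs that have the same matrix sum. The Boolean lattice arises as the poset of single paths, an observation he credits to Morales. The map $F$ of Section~\ref{sec:boolean} is his summation map, applied to all the paths at once. The idea of finding a M\"obius function by summing over the fibers of a map from a product is that of Hallam and Sagan \cite{HS} (see also \cite{Hal}), and Lemma~\ref{lem:cancel} plays the role of their summation condition. Cancellation by toggling one element of a set is a standard device, used for M\"obius functions of lattices by Blass and Sagan \cite{BS}.

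Our contribution is the choice of the element to toggle, and the resulting direct proof of the cancellation. It replaces the analysis of lower order ideals and their isolated elements in \cite[\S4]{ON}. We need no induction on $\alpha$, and we form no quotient poset, so there is no homogeneity condition or poset isomorphism to check. No result of these papers is used below.

\section{The Tesler Poset}\label{sec:poset}

From now on, fix $\alpha\in\{0,1\}^n$.

\subsection{Definition of the Poset}

\begin{defn}\label{def:order}
To \textbf{split} an arc $i\to k$ at a vertex $j$, where $i<j<k$, is to replace it by the two arcs $i\to j$ and $j\to k$. For $A,B\in\mathcal T(\alpha)$, we write $B\preceq A$ if $A$ is obtained from $B$ by zero or more splits.
\end{defn}

For $k\le n$, a split lowers the $(i,k)$ entry by $1$ and raises the $(i,j)$ and $(j,k)$ entries by $1$. For $k=n+1$, it lowers the $(i,i)$ entry and raises the $(i,j)$ and $(j,j)$ entries. These are the two kinds of cover relation in \cite{ON}. Every split increases the number of arcs by one.

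\begin{lemma}\label{lem:order}
We have $B\preceq A$ if and only if $A$ is obtained from $B$ by replacing each arc with a directed path having the same endpoints (possibly the arc itself).
\end{lemma}

\begin{proof}
Splitting an arc of a path gives a path with the same endpoints, so a sequence of splits turns each arc of $B$ into such a path. Conversely, an arc can be turned into any such path by splitting at the inner vertices one by one.
\end{proof}

\subsection{Relation to the Boolean Lattice}\label{sec:boolean}
Let
\[
W=\{(i,j):\ \alpha_i=1,\ i<j\le n\},\qquad\text{so that}\quad |W|=w(\alpha).
\]
Given $S\subseteq W$ and an index $i$ with $\alpha_i=1$, let $\pi_i(S)$ be the directed path from $i$ to $n+1$ whose inner vertices are the $j$ with $(i,j)\in S$. The sum of these paths,
\[
F(S)=\sum_{i:\ \alpha_i=1}\pi_i(S),
\]
satisfies \eqref{eq:flow} and so lies in $\mathcal T(\alpha)$.

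\begin{lemma}\label{lem:onto}
The map $F$ from subsets of $W$ to $P(\alpha)$ is surjective and order preserving. The poset $P(\alpha)$ is ranked, with $\hat0=F(\emptyset)$, $\rho(F(S))=|S|$ and $\rho(P(\alpha))=|W|$.
\end{lemma}

\begin{proof}
Surjectivity is the usual decomposition of a flow $A$ into paths. Visit $v=1,\dots,n$ in order. When we reach $v$, there are $\ind(v)$ paths that have arrived there, and we start one more if $\alpha_v=1$. By \eqref{eq:flow}, we can extend these paths so that each arc leaving $v$ is used exactly once. At the end, $A$ is written as $F(S)$ for some $S$.

Adding a pair $(i,j)$ to $S$ splits one arc of $\pi_i(S)$ at $j$. So $F$ is order preserving, and $F(S)$ is reached from $F(\emptyset)$ by $|S|$ splits. Since each split adds one arc, the remaining statements follow.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\subsection{Initial Case}
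We first illustrate the cancellation for $\alpha=(1,1,1)$. Writing $ij$ for $(i,j)$, we have $W=\{12,13,23\}$. The matrix $A$ of Example~\ref{ex:first} equals both $F(\{12,13\})$ and $F(\{12,23\})$. Six sets $S$ satisfy $F(S)\preceq A$, and they fall into pairs of opposite parity:
\[
\emptyset\leftrightarrow\{12\},\qquad
\{13\}\leftrightarrow\{12,13\},\qquad
\{23\}\leftrightarrow\{12,23\}.
\]
The toggled element $12$ comes from the only arc of $A$ that leaves vertex $1$.

\subsection{General Case}

\begin{lemma}\label{lem:cancel}
If $A\in P(\alpha)$ and $A\ne\hat0$, then
\[
\sum_{S\subseteq W:\ F(S)\preceq A}(-1)^{|S|}=0.
\]
\end{lemma}

\begin{proof}
Since $A\neq\hat0$, it has an arc $i\to j$ with $j\le n$. Choose one with $i$ smallest. Then no arc of $A$ enters $i$, so \eqref{eq:flow} gives $\outd(i)=\alpha_i\le1$. Hence $\alpha_i=1$, the pair $e=(i,j)$ lies in $W$, and $i\to j$ \emph{is the only arc of $A$ leaving $i$}. We claim that for every $S\subseteq W\setminus\{e\}$,
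\[
F(S)\preceq A\iff F(S\cup\{e\})\preceq A.
\]
Given this, the terms of the sum cancel in pairs.

The implication $\Leftarrow$ holds because $F$ is order preserving. For $\Rightarrow$, use Lemma~\ref{lem:order} to obtain $A$ from $F(S)$ by replacing arcs with paths. Let $i\to k$ be the first arc of $\pi_i(S)$, and let $\gamma$ be the path that replaces it. Since $\gamma$ lies in $A$ and starts at $i$, it begins with $i\to j$. Thus $j\le k$, and $j\neq k$ because $j\le n$ and $e\notin S$. So $F(S\cup\{e\})$ is $F(S)$ with the arc $i\to k$ split into $i\to j$ and $j\to k$. Now keep $i\to j$, replace $j\to k$ with the rest of $\gamma$, and replace all other arcs as before. The result is $A$, so $F(S\cup\{e\})\preceq A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $m(B)=\sum_{S:\,F(S)=B}(-1)^{|S|}$. Then $m(\hat0)=1$ by Lemma~\ref{lem:onto}, and $\sum_{B\preceq A}m(B)=0$ for $A\ne\hat0$ by Lemma~\ref{lem:cancel}. These are the equations \eqref{eq:mobius}, so $m(B)=\mu(\hat0,B)$ for all $B$. With the ranks from Lemma~\ref{lem:onto}, we get
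\[
\chi(P(\alpha);q)=\sum_{S\subseteq W}(-1)^{|S|}q^{|W|-|S|}=(q-1)^{w(\alpha)}.\qedhere
\]
\end{proof}

Since $w(1^n)=\binom n2$, this includes Conjecture~\ref{conj:armstrong}.

\section{The M\"obius Function}\label{sec:mobius}

The proof shows that $|\mu(\hat0,A)|$ is the number of ways to decompose $A$ into paths, and these are easy to count.

\begin{corollary}\label{cor:mobius}
Let $\alpha\in\{0,1\}^n$ and $A=(a_{ij})\in P(\alpha)$. Then
\[
\mu(\hat0,A)=(-1)^{\rho(A)}\prod_{v=1}^n
\frac{(a_{vv}+a_{v,v+1}+\dots+a_{vn})!}{a_{vv}!\,a_{v,v+1}!\cdots a_{vn}!}.
\]
\end{corollary}

\begin{proof}
Every $S$ with $F(S)=A$ has size $\rho(A)$, so $\mu(\hat0,A)=m(A)=(-1)^{\rho(A)}|F^{-1}(A)|$. The procedure in the proof of Lemma~\ref{lem:onto} produces each such $S$ exactly once, provided that at each step we record only the next vertex of each path. The $\outd(v)$ paths present at $v$ are distinguished by their starting points. We must send $a_{vv}$ of them to $n+1$, and $a_{vj}$ of them to $j$ for each $v<j\le n$. The number of ways to do this is the $v$th factor of the product.
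\end{proof}

O'Neill \cite{ON} conjectured that $|\mu(\hat0,A)|\le n!$ for all $A\in P(1^n)$, and showed that this would imply $\log|\mathcal T(1^n)|=\Theta(n^2)$. Balashov, Bulavenko and Molybog \cite{BBM} have since shown that $\log|\mathcal T(1^n)|=\Theta(n^{3/2})$, so the bound must fail for large $n$. Corollary~\ref{cor:mobius} gives a counterexample that can be checked by hand.

\begin{ex}
The matrix
\[
A=\left(\begin{array}{cccccccccc}
0&1&0&0&0&0&0&0&0&0\\
 &0&1&1&0&0&0&0&0&0\\
 & &0&1&1&0&0&0&0&0\\
 & & &0&2&1&0&0&0&0\\
 & & & &0&2&1&1&0&0\\
 & & & & &0&2&1&1&0\\
 & & & & & &0&2&1&1\\
 & & & & & & &1&3&1\\
 & & & & & & & &3&3\\
 & & & & & & & & &6
\end{array}\right)
\]
has row sums $1,2,2,3,4,4,4,5,6,6$, and its column sums above the diagonal are $0,1,1,2,3,3,3,4,5,5$. Hence $A\in\mathcal T(1^{10})$, and
\[
|\mu(\hat0,A)|=1\cdot2\cdot2\cdot3\cdot12\cdot12\cdot12\cdot20\cdot20\cdot1
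=8{,}294{,}400>3{,}628{,}800=10!.
\]
\end{ex}

\end{document}
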